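\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\allowdisplaybreaks

\begin{document}
\title{On Exact Optimality of Collaborative Beamforming for Two-Way Relay Networks with Weak Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals exchange messages in two phases through $K$ single-antenna relays. Zeng, Zhang, and Cui computed the rates obtained when every relay multiplies its input by a complex number. This paper compares those rates with arbitrary block codes and arbitrary nonlinear relays. We assume that every link has a signal-to-noise ratio (SNR) below a small constant, and that the array gain lifts both end-to-end SNRs to at least $4$. The constant depends only on a lower bound for the two rate weights, and not on $K$ or the channels. First, with reciprocal channels, we prove that collaborative beamforming achieves the weighted sum capacity exactly, under a sum-power constraint and under individual-power constraints. Second, with non-reciprocal channels and a sum-power constraint, the answer is decided by two channel correlations. Unless they nearly coincide, the exact capacity is achieved either by ordinary beamforming or by beamforming the complex conjugate of the received signal. For large arrays with independent random phases, each alternative has probability close to $1/2$. In all these cases, every capacity-achieving code has asymptotically linear relays. The results rest on a new converse, which linearizes the relays by conditioning on a noisy copy of their Jacobians.
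\end{abstract}

\section{Introduction}\label{sec:intro}
A cluster of simple relays can connect two terminals even when no single relay has a usable link to either of them. Each relay scales and rotates what it hears, so that the forwarded signals add coherently \cite{JJ09}. With analog network coding \cite{ANC}, one transmission serves both directions, since each terminal can subtract its own signal. Zeng, Zhang, and Cui \cite{ZZC} studied the rate region of this amplify-and-forward (AF) scheme. For reciprocal channels they found the best beamformers in closed form, through weighted sum inverse-SNR minimization (WSISMin). For non-reciprocal channels they used semi-definite relaxation (SDR); see also \cite{VH}.

These regions are inner bounds, and it is natural to ask what they leave unused. A relay could quantize, decode a layer of a message, or forward a lattice combination of the two codewords. The known comparisons with capacity either leave a gap or hold in a limit. The two-way channel with one relay is solved to within half a bit \cite{NCL}, and certain symmetric networks with two relays to within four bits \cite{AAW}. Large two-way arrays are treated asymptotically in \cite{VH}. Even for one-way traffic, the results on AF are asymptotic optimality as $K\to\infty$ in some regimes \cite{GV} and a gap of $1.8$ bits for symmetric networks \cite{ND}. Other schemes give a gap of order $\log K$ for general gains \cite{CO}. Converses stronger than the cut-set bound exist for relays with orthogonal noiseless outputs \cite{WO,GLL}, but those models have no coherent combining. We know of no earlier work that determines the exact sum capacity of a Gaussian two-way network that relies on the array gain of several relays.

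We determine it, together with the weighted sum capacities, when the individual links are weak and the array gain is large. The gains may differ from relay to relay, and no limit in $K$ or in the SNR is taken. Our work differs from \cite{ZZC} in two respects. First, for reciprocal channels, we show that the beamformers of \cite{ZZC} lie on the boundary of the \emph{capacity} region. Second, for non-reciprocal channels, we show that the best beamformer can be either exactly optimal or $3$~dB short. In the latter case, conjugating the relay inputs is enough to reach capacity. Conjugating relays are familiar from distributed Alamouti schemes, e.g., \cite{WSPM}; the new point is their optimality.

The converse must exclude physical-layer network coding, in which one nonlinear signal carries both messages at the power cost of one. It must also allow for relays that decode a low-rate common message and choose their operation accordingly. We handle both by conditioning on a noisy copy of the relays' Jacobians. The information in this variable is paid for by the nonlinearity of the relays and the non-Gaussianity of the codebooks. Three ingredients come from elsewhere. The use of a noisy observation to reduce a variance at small information cost is from stochastic localization \cite{Eldan,EM}. The use of the logarithmic Sobolev inequality to bound mutual information is as in \cite{ALPC}. A genie whose noise is correlated with the receiver noise, so that it is useless at the optimum, is from the weak interference channel \cite{SKC,MK,AV}.

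Section \ref{sec:model} gives the model, and Section \ref{sec:outer} states the converse. Sections \ref{sec:recip} and \ref{sec:nonrecip} apply it to reciprocal and non-reciprocal channels. Section \ref{sec:ex} gives examples and examines the assumptions, and Section \ref{sec:concl} concludes. The longer proofs are in the appendices.

\emph{Notations}: Logarithms are natural. We identify $\mathbb{C}^n$ with $\mathbb{R}^d$, $d=2n$. A complex scalar then acts as a real $d\times d$ matrix, whose transpose is the conjugate $(\cdot)^*$. The Euclidean norm is $|\cdot|$, the Frobenius norm is $\|\cdot\|$, and the operator norm is $\|\cdot\|_\op$. For a square matrix $A$ with singular values $\sigma_k$, we put $\dist_r^2(A)=\sum_k(\sigma_k-r)^2$. This is the squared distance from $A$ to $r$ times the orthogonal group. A number $\lambda_0\in(0,1/2]$ is fixed throughout. The letters $c,C,\eps_0,\eps_1$ denote positive constants that depend \emph{only} on $\lambda_0$; $c$ and $C$ may change from line to line, and $x\lesssim y$ means $x\le Cy$.

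\section{System Model}\label{sec:model}
Terminals S1 and S2 have independent uniform messages and no direct link. The index $j\in\{1,2\}$ refers to the message of S$j$, and $\bar\jmath=3-j$. As in \cite{ZZC}, there are two phases of equal length. In the first $n$ channel uses, S$j$ sends a codeword $X_j\in\mathbb{C}^n$ determined by its message, and relay $i$ receives
\[
Y_i=h_{1,i}X_1+h_{2,i}X_2+Z_i,\qquad i=1,\dots,K.
\]
In the next $n$ channel uses, relay $i$ sends $U_i=u_i(Y_i)$, where $u_i:\mathbb{C}^n\to\mathbb{C}^n$ is an arbitrary measurable map. Terminal S$\bar\jmath$ receives
\[
V_j=\sum_{i}g_{j,i}U_i+N_j
\]
and decodes message $j$ from $V_j$ and its own message. The complex gains are fixed and known to all nodes. We normalize so that the $Z_i$ and $N_j$ are independent standard Gaussian vectors in $\mathbb{R}^d$, and $\E|X_j|^2\le d$. The relays obey either the sum-power constraint $\sum_i\E|U_i|^2\le dP_R$ or the individual-power constraints $\E|U_i|^2\le dp_i$. The SNR at relay $i$ is
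\[
\eta_i=|h_{1,i}|^2+|h_{2,i}|^2 .
\]

\begin{definition}
The rate $R_j$ is the logarithm of the number of messages of S$j$, divided by $2n$. The capacity region is the closure of the set of rate pairs achievable with vanishing error probability as $n\to\infty$. For $\lambda_1+\lambda_2=1$, the weighted sum capacity $\cC(\lambda)$ is the maximum of $\lambda_1R_1+\lambda_2R_2$ over this region. We always assume $\lambda_1,\lambda_2\ge\lambda_0$.
\end{definition}

A \emph{plain} beamformer $\bw\in\mathbb{C}^K$ uses $U_i=w_iY_i$. Put $f_{j,i}=g_{j,i}h_{j,i}$ and
\begin{equation}\label{eq:snr}
a_j=|\bff_j^T\bw|^2,\qquad b_j=\sum_i|g_{j,i}w_i|^2,\qquad \gamma_j=\frac{a_j}{1+b_j}.
\end{equation}
After self-interference cancellation, $\gamma_j$ is the end-to-end SNR of message $j$. Thus $\bw$ achieves the weighted sum rate
\[
R(\bw)=\frac12\sum_j\lambda_j\ln(1+\gamma_j).
\]
When the physical channels are reciprocal, $\bff_2$ is a positive multiple of $\bff_1$. This is the only consequence of reciprocity that we use.

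A \emph{conjugating} beamformer uses $U_i=w_iY_i^*$. Its rates are given by the same formulas with $f'_{j,i}=g_{j,i}h_{j,i}^*$ in place of $f_{j,i}$. It is therefore a plain beamformer for the network with gains $h^*_{j,i}$ and $g_{j,i}$. That network has the same capacity region, as one sees by conjugating the codewords and the relay inputs.

\section{Characterizing the Capacity Boundary}\label{sec:outer}
We give a condition under which a plain beamformer $\bw$ is optimal among all codes. Assign a price $\mu_i>0$ to the power of relay $i$, and define
\begin{gather}
s_j=\frac{\gamma_j}{1+\gamma_j},\qquad \alpha_j=\frac{\lambda_j}{(1+\gamma_j)(1+b_j)},\qquad \beta_j=\frac{\lambda_js_j}{1+b_j},\nonumber\\
\Gamma_i=\mu_i(1+\eta_i)+\sum_j\beta_j|g_{j,i}|^2,\qquad \theta_j=\alpha_j\sum_i\frac{|f_{j,i}|^2}{\Gamma_i}.\label{eq:Gamma}
\end{gather}
Here $\alpha_j$ and $-\beta_j$ are the derivatives of $2R$ with respect to $a_j$ and $b_j$. For a tuple $A=(A_1,\dots,A_K)$ of real $d\times d$ matrices, let $\|A\|_\Gamma^2=\sum_i\Gamma_i\|A_i\|^2$ and
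\begin{gather*}
L_jA=\sum_ig_{j,i}A_ih_{j,i},\qquad \cP(A)=\|A\|_\Gamma^2-\sum_j\alpha_j\|L_jA\|^2,\\
\cS(A)=\cP(A)+\sum_j\dist_1^2\big(L_jA/\sqrt{a_j}\big).
\end{gather*}

\begin{definition}\label{def:support}
The prices \emph{support $\bw$ at level $\eps$} if the following hold.
\begin{itemize}
\item[(P1)] $\gamma_j\ge4$, $\eta_i\le\eps$, and $|g_{j,i}|^2\le\eps\mu_i$ for all $i,j$.
\item[(P2)] $\Gamma_iw_i=\sum_j\alpha_jf_{j,i}^*\,\bff_j^T\bw$ for all $i$.
\item[(P3)] $\cP(A)\ge0$ for all $n$ and $A$.
\end{itemize}
For $0<\delta\le1$, the support is \emph{$\delta$-rigid} if, in addition, $\delta\sum_i\Gamma_i\dist^2_{|w_i|}(A_i)\le\cS(A)$ for all $n$ and $A$.
\end{definition}

These conditions involve only linear relays. The next proposition extends their reach to all codes.

\begin{proposition}\label{pp:main}
Suppose that the prices support $\bw$ at level $\eps\le\eps_1$, and that the relay power constraint implies
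\begin{equation}\label{eq:priced}
\sum_i\mu_i\E|U_i|^2\le d\sum_i\mu_i(1+\eta_i)|w_i|^2 .
\end{equation}
\begin{enumerate}
\item We have $\cC(\lambda)\le R(\bw)+C\eps^2$.
\item If the support is $\delta$-rigid with $\delta\ge C\eps^2$, then $\cC(\lambda)\le R(\bw)$.
\item Under the assumption of 2), take any sequence of codes with vanishing error probability and weighted sum rate tending to $R(\bw)$. Then there are a randomized function $W$ of $(X_1,X_2)$ and matrices $\bar A_i=\bar A_i(W)$ such that
\[
I(X_1,X_2;W)+\sum_i\E|U_i-\bar A_iY_i|^2+\sum_i\E\dist^2_{|w_i|}(\bar A_i)=o(n).
\]
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

Part 3) says that an optimal relay must amplify and forward, up to a rotation that depends on a vanishing rate of information. It applies to every exact capacity result below.

We record some consequences of (P1) and (P2). Multiplying (P2) by $w_i^*$ and summing gives the first identity below. The rest follows from (P1) and the Cauchy--Schwarz inequality:
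\begin{equation}\label{eq:facts}
\sum_i\Gamma_i|w_i|^2=\sum_j\alpha_ja_j\le1,\qquad \theta_j\ge\alpha_ja_j=\lambda_js_j\ge\tfrac45\lambda_0,\qquad b_j\le\eps,\qquad 1\le\frac{\Gamma_i}{\mu_i}\le1+2\eps .
\end{equation}
The adjoint of $L_j$ with respect to $\|\cdot\|_\Gamma$ satisfies
\begin{equation}\label{eq:adj}
(L_j^\dagger B)_i=\Gamma_i^{-1}g_{j,i}^*Bh_{j,i}^*,\qquad \alpha_jL_jL_j^\dagger=\theta_jI .
\end{equation}
In particular, (P3) implies $\theta_j\le1$.

Under the sum-power constraint, link strength is measured by
\begin{equation}\label{eq:eps}
\eps=\max_{i,j}\max\{\eta_i,\;P_R|g_{j,i}|^2\},
\end{equation}
and the prices come from the first-order conditions.

\begin{lemma}\label{lma:sum}
Assume the sum-power constraint with $\eps\le1/2$. Let $\bw$ maximize $R$ over feasible plain beamformers.
\begin{enumerate}
\item If $\gamma_1,\gamma_2\ge4$, the prices $\mu_i=(\beta_1+\beta_2)/P_R$ satisfy (P1) at level $2\eps$, (P2), and \eqref{eq:priced}.
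\item The condition $\gamma_1,\gamma_2\ge4$ holds whenever
\begin{equation}\label{eq:array}
P_R|\bff_j|^2\ge5\cdot4^{1/\lambda_0},\qquad j=1,2 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A maximizer uses full power, which gives \eqref{eq:priced}. A vector $\bv\ne0$, scaled to full power, has SNRs
\begin{equation}\label{eq:Omega}
\frac{|\bff_j^T\bv|^2}{\Omega_j(\bv)},\qquad \Omega_j(\bv)=\sum_i\Big(\frac{1+\eta_i}{P_R}+|g_{j,i}|^2\Big)|v_i|^2 .
\end{equation}
We have $\Omega_j(\bw)=1+b_j$ and $\sum_j\beta_j\Omega_j(\bv)=\sum_i\Gamma_i|v_i|^2$. Setting the gradient of the weighted sum rate to zero gives (P2). Since $b_j\le\eps$, we have $\beta_1+\beta_2\ge1/2$, and (P1) follows.

For 2), some unit vector $\bv$ has $|\bff_j^T\bv|^2\ge|\bff_j|^2/2$ for both $j$: add the normalized $\bff_j^*$ with aligned phases. Its SNRs are at least $P_R|\bff_j|^2/4$, while always $\gamma_j\le P_R|\bff_j|^2$. Hence the two non-negative numbers $\lambda_j\ln[(1+P_R|\bff_j|^2)/(1+\gamma_j)]$ sum to at most $\ln4$.
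\end{IEEEproof}

Since $|\bff_j|^2$ grows with $K$ and $\eps$ need not, \eqref{eq:array} is a condition on the size of the array.

\section{Reciprocal Channel Case}\label{sec:recip}
With reciprocity, the first-order conditions already give a rigid support.

\begin{lemma}\label{lma:recip}
For reciprocal channels, (P1) and (P2) imply (P3) and $c$-rigidity.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:adj}, $\Pi_j=\alpha_jL_j^\dagger L_j/\theta_j$ is the orthogonal projection onto the range of $L_j^\dagger$. By (P2) and reciprocity, $w_i$ is proportional to $f^*_{j,i}/\Gamma_i$ for either $j$. So $\bw$, viewed as a tuple of matrices, is fixed by both projections. Now (P2) reads $\bw=\sum_j\theta_j\Pi_j\bw$, so $\theta_1+\theta_2=1$ and
\[
\cP(A)=\sum_j\theta_j\|A-\Pi_jA\|_\Gamma^2\ge0 .
\]
Let $O$ be an orthogonal matrix nearest to $L_1A/\sqrt{a_1}$, and put $A^\circ=(\alpha_1\sqrt{a_1}/\theta_1)L_1^\dagger O$. The identity $\bw=\Pi_1\bw$ gives $|w_i|=\alpha_1\sqrt{a_1}|f_{1,i}|/(\theta_1\Gamma_i)$. Hence $A_i^\circ$ is $|w_i|$ times an orthogonal matrix. Finally, by \eqref{eq:facts},
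\[
\|A-A^\circ\|_\Gamma^2\le\frac{2}{\theta_1}\cP(A)+\frac{2\alpha_1a_1}{\theta_1}\dist_1^2\big(L_1A/\sqrt{a_1}\big)\lesssim\cS(A).
\]
\end{IEEEproof}

\subsection{Capacity under Sum-Power Constraint}
\begin{thm}\label{thm:sum}
Let the channels be reciprocal, and let $\eps$ in \eqref{eq:eps} be at most $\eps_0$. Let $\bw$ maximize $R$ over feasible plain beamformers, and suppose $\gamma_1,\gamma_2\ge4$. Then
\[
\cC(\lambda)=R(\bw).
\]
\end{thm}
\begin{IEEEproof}
Combine Lemmas \ref{lma:sum} and \ref{lma:recip} with part 2) of Proposition \ref{pp:main}.
\end{IEEEproof}

The beamformer $w_i\propto f_{1,i}^*/\Gamma_i$ minimizes the weighted sum of inverse SNRs with weights $\beta_ja_j$. It is therefore one of the closed-form WSISMin solutions of \cite{ZZC}. The partially distributed implementation given there thus loses nothing against any coding scheme in this regime.

\subsection{Capacity under Individual-Power Constraints}
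Assume $p_i>0$ and $f_{1,i}\ne0$ for all $i$. The max-power beamformer of \cite{ZZC}, and the share of relay $i$ in the received amplitude, are
\[
w_i=\sqrt{\frac{p_i}{1+\eta_i}}\,\frac{f_{1,i}^*}{|f_{1,i}|},\qquad \pi_i=\frac{|f_{1,i}w_i|}{\sum_k|f_{1,k}w_k|}.
\]

\begin{thm}\label{thm:ind}
Let the channels be reciprocal, with $\eta_i\le\eps_0$ and $p_i|g_{j,i}|^2\le\eps_0\pi_i$ for all $i,j$. If the max-power beamformer has $\gamma_1,\gamma_2\ge4$, then $\cC(\lambda)=R(\bw)$ for all weights $\lambda_1,\lambda_2\ge\lambda_0$. For $\lambda_0<1/2$, its rate pair is thus a corner of the capacity region.
\end{thm}
\begin{IEEEproof}
Put $\Gamma_i=(\sum_j\alpha_ja_j)\pi_i/|w_i|^2$, so that (P2) holds, and solve \eqref{eq:Gamma} for $\mu_i$. We have $\Gamma_i\ge\frac45|g_{j,i}|^2/\eps_0$. Hence $\mu_i\ge\Gamma_i(1-\frac54\eps_0)/(1+\eps_0)\ge\frac58\Gamma_i$ for small $\eps_0$, and (P1) holds at level $2\eps_0$. Every relay is at full power, so \eqref{eq:priced} holds. Apply Lemma \ref{lma:recip} and Proposition \ref{pp:main}.
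\end{IEEEproof}

For identical relays, $\pi_i=1/K$, and the hypothesis is \eqref{eq:eps} with $P_R=Kp_1$.

\section{Non-reciprocal Channel Case}\label{sec:nonrecip}
Without reciprocity, the two directions ask for different relay phases. For positive weights $\Gamma_i$, their agreement is measured by
\[
\rho=\frac{\big|\sum_if_{1,i}f_{2,i}^*/\Gamma_i\big|}{\big(\sum_i|f_{1,i}|^2/\Gamma_i\big)^{1/2}\big(\sum_i|f_{2,i}|^2/\Gamma_i\big)^{1/2}} .
\]
Let $\rho'$ be the same expression with $f'_{j,i}$ in place of $f_{j,i}$. We assume the sum-power constraint in this section, and use the weights \eqref{eq:Gamma} given by the prices of Lemma \ref{lma:sum}.

\begin{proposition}\label{pp:gap}
Let $\eps\le1/2$. Suppose that a plain beamformer $\bw$ maximizes $R$ over all feasible plain and conjugating beamformers, and that $\gamma_1,\gamma_2\ge4$. Then $\rho\ge\rho'$, and (P3) holds. If $\rho>\rho'$, the support is $c(\rho-\rho')$-rigid.
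\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}

\begin{thm}\label{thm:non}
Let the gains be arbitrary, with $\eps\le\eps_0$. Let $\bw$ maximize $R$ over all feasible plain and conjugating beamformers, and suppose $\gamma_1,\gamma_2\ge4$. Then
\[
R(\bw)\le\cC(\lambda)\le R(\bw)+C\eps^2 .
\]
If $|\rho-\rho'|\ge C\eps^2$, then $\cC(\lambda)=R(\bw)$. The maximizer is plain if $\rho>\rho'$ and conjugating if $\rho<\rho'$.
\end{thm}
\begin{IEEEproof}
Conjugating the gains $h_{j,i}$ exchanges the two types of beamformer, exchanges $\rho$ and $\rho'$, and preserves capacity. So we may assume that $\bw$ is plain. Apply Lemma \ref{lma:sum} and Propositions \ref{pp:gap} and \ref{pp:main}.
\end{IEEEproof}

The criterion can be read from the channels alone. Let $\rho_0$ and $\rho_0'$ be the correlations computed with all weights equal.

\begin{corollary}\label{cor:dich}
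Assume $\eps\le\eps_0$ and \eqref{eq:array}. If $\rho_0\ge\rho_0'+C\eps$, a plain beamformer achieves $\cC(\lambda)$. If $\rho_0'\ge\rho_0+C\eps$, a conjugating beamformer achieves $\cC(\lambda)$ and no plain beamformer does. When $|h_{j,i}|$ and $|g_{j,i}|$ do not depend on $i$, the margin $C\eps$ may be replaced by $C\eps^2$.
\end{corollary}
\begin{IEEEproof}
By Lemma \ref{lma:sum}, every maximizer has $\gamma_1,\gamma_2\ge4$. By \eqref{eq:facts}, its weights $\Gamma_i$ agree to within a factor $1+4\eps$. Hence $|\rho-\rho_0|+|\rho'-\rho_0'|\lesssim\eps$, and both differences vanish for equal magnitudes. Apply Theorem \ref{thm:non} to each maximizer.
\end{IEEEproof}

In both cases the optimal beamformer can be computed by the sum-power SDR method of \cite{ZZC}, applied to the gains $h_{j,i}$ or $h_{j,i}^*$.

\section{Examples and Limitations}\label{sec:ex}
\subsection{Examples}
First, let $K$ be even and $\lambda_1=\lambda_2$. Let all $h_{j,i}$ have one magnitude and all $g_{j,i}$ another. Let all phases be zero, except that $h_{2,i}$ and $g_{2,i}$ have phase $\pi/2$ for half of the relays. Then $\rho_0=0$ and $\rho_0'=1$. Conjugation gives both directions the best one-way AF SNR, say $\gamma$, while every plain beamformer has $\gamma_1+\gamma_2\le\gamma$. Under the hypotheses of Corollary \ref{cor:dich}, plain beamforming is exactly a factor $2$ in SNR from the sum capacity.

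Second, let the magnitudes be independent of $i$ and let all phases be independent and uniform. Let $K\to\infty$ with \eqref{eq:array} in force and $\eps^2\sqrt K\to0$; link SNRs of order $K^{-1/3}$ are an example. The phases of $f_{1,i}f_{2,i}^*$ and $f'_{1,i}f_{2,i}'^*$ are the sum and difference of two independent uniform angles, so they are independent and uniform. By the central limit theorem, $\sqrt K\rho_0$ and $\sqrt K\rho_0'$ converge in law to independent Rayleigh variables with the same distribution. Hence Corollary \ref{cor:dich} gives the exact capacity with probability tending to $1$. A plain beamformer achieves it with probability tending to $1/2$.

\subsection{Role of the Assumptions}
\begin{enumerate}
\item \underline{End-to-end SNR}: The number $4$ cannot be replaced by $3.9$. Take identical relays and let $\eps\to0$ with $\gamma_1=\gamma_2=3.9$. Bursty AF \cite{Schein,ND} with duty cycle $x$ has limiting rate $\frac x2\ln(1+3.9/x^2)$ in each direction. The derivative at $x=1$ is $\frac12(\ln4.9-7.8/4.9)<0$, so some $x<1$ is strictly better.
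\item \underline{Weak links}: Some bound on link strength is needed. With one relay and all four link SNRs equal to $P$, AF has SNR $P^2/(1+3P)$. Lattice relaying \cite{NCL} achieves $\frac12\ln(\frac12+P)$ in each direction, which is better for large $P$. Our proof gives a very small $\eps_0$, and we have not tried to optimize it.
\item \underline{Weights}: Some lower bound on the weights is needed. In a fixed network with $\lambda_2$ close to $0$, it is better to silence S2, since its signal consumes relay power.
\end{enumerate}

\section{Conclusion}\label{sec:concl}
We determined the weighted sum capacity of two-way relay networks with weak links and sufficient array gain. With reciprocal channels, it is achieved by the beamformers of \cite{ZZC} under both types of power constraint. With non-reciprocal channels and a sum-power constraint, it is achieved by a plain or a conjugating beamformer, apart from near-ties where we obtain it to within $O(\eps^2)$. We did not settle the parts of the boundary with very unequal weights, non-reciprocal channels with individual-power constraints, or protocols in which the terminals adapt over many rounds.

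\section{Appendices}

\subsection{Proof of Proposition \ref{pp:main}}\label{app:main}
Fix a code. We may assume $\E X_j=0$, since the means can be absorbed in the relay maps. Write $X=(X_1,X_2)\in\mathbb{R}^{2d}$ and $H_i=[h_{1,i}\ \ h_{2,i}]$, so that $Y_i=H_iX+Z_i$ and $H_iH_i^T=\eta_iI$. Fix $t=10^{-8}$, and take $\eps_1$ so small that $\sqrt\eps\le t/2$. We first define two measures of how far the code is from a linear Gaussian scheme.

\emph{Nonlinearity of the relays.} For each of the finitely many values of $X$, expand $z\mapsto u_i(H_iX+z)$ into Hermite components $u_{i,k}(z)$ of degree $k$. Write $u_{i,0}=F_i$ and $u_{i,1}(z)=G_iz$, where $F_i$ and $G_i$ are functions of $X$. Put
\[
\chi_i=\sum_{k\ge2}\E|u_{i,k}(Z_i)|^2,\qquad \chi=\sum_i\mu_i\chi_i .
\]
Then $\E|U_i|^2=\E|F_i|^2+\E\|G_i\|^2+\chi_i$. For $0\le q\le1/2$, define the smooth map $u_i^q(y)=\E u_i(y+\sqrt{1-q}\,Z)$, with $Z$ standard Gaussian. Mehler's formula states that $u_i^q(H_iX+\sqrt q\,z)=\sum_kq^{k/2}u_{i,k}(z)$. Also, taking the gradient multiplies the mean square of a degree-$k$ component by $k$. Thus, for $\xi\sim\cN(0,qI)$ independent of $X$,
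\begin{gather}
u_i^q(H_iX+\xi)=F_i+G_i\xi+r_i,\qquad \E|r_i|^2\le q^2\chi_i,\label{eq:H1}\\
\E\|\nabla u_i^q(H_iX+\xi)-G_i\|^2\le2q\chi_i,\qquad \E\|\nabla^2u_i^q(H_iX+\xi)\|^2\le3\chi_i .\label{eq:H2}
\end{gather}
Given $X$, the remainder $r_i$ is orthogonal to all affine functions of $\xi$. In \eqref{eq:H2} we used $kq^{k-1}\le2q$ and $k(k-1)q^{k-2}\le3$ for $k\ge2$.

\emph{Non-Gaussianity of the codebooks.} For $\tau>0$, let $T_\tau=X+\zeta$ with fresh noise $\zeta\sim\cN(0,I/\tau)$. Let $\varphi_\tau$ be the density of $\cN(0,(1+1/\tau)I)$. For a density $p$, put
\[
D_\tau(p)=\int p\ln\frac p{\varphi_\tau},\qquad J_\tau(p)=\Big(1+\frac1\tau\Big)\int p\,\Big|\nabla\ln\frac p{\varphi_\tau}\Big|^2 .
\]
The Gaussian logarithmic Sobolev inequality \cite{BGL} states that $2D_\tau(p)\le J_\tau(p)$. Along the Ornstein--Uhlenbeck flow, relative entropy decreases at a rate equal to the relative Fisher information $J(u)$, and $e^{2u}J(u)$ is non-increasing \cite{BGL}. So the initial relative entropy is at least $(e^{2u}-1)J(u)/2$. After normalization, $T_\tau$ is obtained from $T_t$ by this flow with $e^{-2u}=\tau(1+t)/(t(1+\tau))$. Hence, for any law of $X$ with finite support,
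\begin{equation}\label{eq:rev}
J_\tau(p_{T_\tau})\le\frac{2\tau(1+t)}{t-\tau}D_t(p_{T_t})\lesssim\tau D_t(p_{T_t}),\qquad \tau\le t/2 .
\end{equation}
Let $D=D_t(p_{T_t})$. By independence, $D=D^{(1)}+D^{(2)}$, where $D^{(j)}$ is the same quantity for $X_j$ alone.

The first lemma makes the Jacobians $G_i$ nearly constant at a small information cost.

\begin{lemma}\label{lma:pin}
There is a randomized function $W$ of $X$ such that, with $A_i=\E[G_i\mid W]$, $\omega_i=\E\|G_i-A_i\|^2$, and $\omega=\sum_i\mu_i\omega_i$,
\[
I(X;W)+\omega\lesssim\sqrt\eps\,(D+\chi).
\]
\end{lemma}
\begin{IEEEproof}
Let $\tau=\sqrt\eps$, $T=T_\tau$, and $q_i=\eta_i/\tau\le\sqrt\eps$. Define
\[
\Psi(T)=\big(\sqrt{\mu_i}\,(\nabla u_i^{q_i})(H_iT)\big)_{i\le K},\qquad W=\Psi(T)+Z_W,
\]
where $Z_W$ is a fresh standard Gaussian vector. By \eqref{eq:H2}, $\E\|\nabla\Psi(T)\|^2\le3\eps\chi$. Bayes' rule gives
\[
\nabla\ln p_{T|W}=\nabla\ln p_T+(\nabla\Psi)^TZ_W,
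\]
and the last term has mean zero given $T$. The logarithmic Sobolev inequality and \eqref{eq:rev} now give
\[
2I(T;W)\le2\E D_\tau(p_{T|W})\le J_\tau(p_T)+(1+1/\tau)\E\|\nabla\Psi\|^2\lesssim\sqrt\eps\,(D+\chi).
\]
Also $I(X;W)\le I(T;W)$. The mutual information across a Gaussian channel is half the integral over SNR of the minimum mean-square error \cite{GSV}, and that error is non-increasing. Hence $\E|\Psi-\E[\Psi\mid W]|^2\le2I(T;W)$. Using $\E[\Psi\mid W]$ to estimate $(\sqrt{\mu_i}G_i)_i$ and applying \eqref{eq:H2}, we get $\omega\le4\sqrt\eps\chi+4I(T;W)$.
\end{IEEEproof}

The pair $(X,W)$ is independent of all channel noises. From now on $A=A(W)$ is the tuple in Lemma \ref{lma:pin}, and
\[
\Lambda=D+\chi+\E\cS(A)
\]
is the total defect of the code. We will show that the code loses a constant multiple of $\Lambda$ and can gain only a small multiple of it.

\begin{lemma}\label{lma:bar}
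There are numbers $m_i\ge|w_i|$ and matrices $\bar A_i(W)$ with
\[
\|\bar A_i\|_\op\le m_i,\qquad \sum_i\mu_im_i^2\lesssim1,\qquad \sum_i\mu_i\E\|A_i-\bar A_i\|^2\lesssim\Lambda .
\]
The quantity $\Phi=\sum_i\mu_i\E\dist^2_{|w_i|}(\bar A_i)$ satisfies $\Phi\lesssim d$, and $\Phi\lesssim\Lambda/\delta$ if the support is $\delta$-rigid. Moreover,
\begin{equation}\label{eq:flat}
\E\Big(\sum_i\mu_i\big\|\bar A_i^T\bar A_i-|w_i|^2I\big\|\Big)^2\lesssim\Phi,
\end{equation}
and the same holds with $\bar A_i\bar A_i^T$.
\end{lemma}
\begin{IEEEproof}
Let $O_j$ be an orthogonal matrix nearest to $L_jA/\sqrt{a_j}$. Put
\[
\bar A=\sum_j\alpha_j\sqrt{a_j}\,L_j^\dagger O_j,\qquad m_i=\Gamma_i^{-1}\sum_j\alpha_j\sqrt{a_j}\,|f_{j,i}| .
\]
Then $\|\bar A_i\|_\op\le m_i$, (P2) gives $|w_i|\le m_i$, and $\sum_i\Gamma_im_i^2\le2\sum_j\alpha_ja_j\theta_j\le2$.

By (P3), the operator $\mathcal T=\sum_j\alpha_jL_j^\dagger L_j$ lies between $0$ and $I$. So $\|A-\mathcal TA\|_\Gamma^2\le\cP(A)$. By \eqref{eq:adj}, $\|\mathcal TA-\bar A\|_\Gamma^2\le2\sum_j\dist_1^2(L_jA/\sqrt{a_j})$. Thus $\|A-\bar A\|^2_\Gamma\le4\cS(A)$.

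The first bound on $\Phi$ follows from $\dist^2_{|w_i|}(\bar A_i)\le dm_i^2$, and the second from rigidity and the triangle inequality. Finally, $\|\bar A_i^T\bar A_i-|w_i|^2I\|\le2m_i\dist_{|w_i|}(\bar A_i)$, and Cauchy--Schwarz gives \eqref{eq:flat}.
\end{IEEEproof}

The next lemma shows that a relay with gain $A_i$ must pay for the power of both incoming signals. This is the step that excludes a saving by network coding.

\begin{lemma}\label{lma:power}
With $\Delta=\sum_i\mu_i\E|F_i-\bar A_iH_iX|^2$,
\[
\sum_i\mu_i\E|U_i|^2\ge\sum_i\mu_i(1+\eta_i)\E\|A_i\|^2+\chi+\frac\Delta2-\eps\sum_j(d-\E|X_j|^2)-C\eps\big(\Lambda+\sqrt{\Phi\Lambda}\big).
\]
\end{lemma}
\begin{IEEEproof}
Let $\tau=t/2$ and $T=X+\zeta$, with $\zeta\sim\cN(0,I/\tau)$ independent of $(X,W)$. Since $\E[\tau\zeta\mid T,W]=-\nabla\ln p_{T|W}(T)$, we have
\[
\Upsilon:=\E[X-\tau\zeta\mid T,W]=(1+1/\tau)\nabla\ln(p_{T|W}/\varphi_\tau)(T).
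\]
Applying \eqref{eq:rev} given $W$, we find $\E|\Upsilon|^2\lesssim\E D_t(p_{T_t|W})\le D+I(X;W)\lesssim\Lambda$. For every square-integrable function $\psi$ of $(T,W)$,
\begin{equation}\label{eq:stein}
\E\langle\psi,X\rangle=\tau\E\langle\psi,\zeta\rangle+\E\langle\psi,\Upsilon\rangle .
\end{equation}

Let $e_i=F_i-\bar A_iH_iX$ and $q_i=\eta_i/\tau\lesssim\eps$. By \eqref{eq:H1},
\[
\tilde e_i:=u_i^{q_i}(H_iT)-\bar A_iH_iT=e_i+(G_i-\bar A_i)H_i\zeta+r_i .
\]
Hence $\E|\tilde e_i|^2\le\E|e_i|^2+q_i(\E\|G_i-\bar A_i\|^2+\chi_i)$. Taking $\psi=H_i^T\bar A_i^T\tilde e_i$ in \eqref{eq:stein} gives
\begin{align*}
2\E\langle e_i,\bar A_iH_iX\rangle&=2\eta_i\E\langle A_i-\bar A_i,\bar A_i\rangle+2\E\langle\tilde e_i,\bar A_iH_i\Upsilon\rangle\\
&\ge\eta_i\E\big(\|A_i\|^2-\|\bar A_i\|^2-\|A_i-\bar A_i\|^2\big)-\tfrac12\E|\tilde e_i|^2-2m_i^2\eta_i\E|\Upsilon|^2 .
\end{align*}
Expand $|F_i|^2=|\bar A_iH_iX+e_i|^2$ and sum with weights $\mu_i$. Lemmas \ref{lma:pin} and \ref{lma:bar} give
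\begin{equation}\label{eq:Fi}
\sum_i\mu_i\E|F_i|^2\ge\sum_i\mu_i\eta_i\E\|A_i\|^2+\frac\Delta2-C\eps\Lambda+\sum_i\mu_i\E\big(|\bar A_iH_iX|^2-\eta_i\|\bar A_i\|^2\big).
\end{equation}

Put $M=\sum_i\mu_iH_i^T(\bar A_i^T\bar A_i-|w_i|^2I)H_i$. Since $X_1$ and $X_2$ are independent and centered, the last sum in \eqref{eq:Fi} equals
\[
\E\big(\langle MX,X\rangle-\tr M\big)-\sum_{i,j}\mu_i|w_i|^2|h_{j,i}|^2(d-\E|X_j|^2).
\]
By \eqref{eq:facts}, the double sum is at most $\eps\sum_j(d-\E|X_j|^2)$. By \eqref{eq:stein} with $\psi=MT$, the first term equals $\E\langle MT,\Upsilon\rangle$. With $\psi=M^2T$, the same identity gives
\[
\E|MT|^2=(1+1/\tau)\E\|M\|^2+\E\langle MT,M\Upsilon\rangle,
\]
so $\E|MT|^2\lesssim\E\|M\|^2+\E|M\Upsilon|^2$. Lemma \ref{lma:bar} gives $\|M\|_\op\lesssim\eps$ and $\E\|M\|^2\lesssim\eps^2\Phi$. Therefore $|\E\langle MT,\Upsilon\rangle|\lesssim\eps(\Lambda+\sqrt{\Phi\Lambda})$. The lemma follows from $\E|U_i|^2\ge\E|F_i|^2+\E\|A_i\|^2+\chi_i$.
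\end{IEEEproof}

To bound the rates we need a scalar inequality, which contains the threshold $4$. In it, $x$ and $p$ stand for the relative power gain and the input power of one coordinate.

\begin{lemma}\label{lma:scalar}
Let $\gamma\ge4$, $s=\gamma/(1+\gamma)$, and $x,p\ge0$. Define
\[
\begin{array}{lll}
\nu=1-\dfrac t{\gamma x},& v=\hat v=\nu\Big[1+\dfrac{(\gamma x-t)(p+t)}{(1+t)^2}\Big],&\text{if }x\ge t,\\[3mm]
\nu=1,& v=1+\sqrt t\,\gamma,\quad \hat v=1+\gamma xp,&\text{if }x<t,
\end{array}
\]
and $\tilde s=1/\nu-1/v$. Then $v\gtrsim\gamma$, and
\begin{align*}
\ell&:=\ln(1+t)+\frac{t(p-1)}{1+t}+\ln\frac v\nu+\frac{\hat v}v-1\\
&\le\ln(1+\gamma)+s(p+x-2)-c\big[(\sqrt x-1)^2+(\tilde s-s)^2\big].
\end{align*}
\end{lemma}
\begin{IEEEproof}
Suppose $x<t$. Then $v\gtrsim\gamma$, and $\ell\le t+(t+\sqrt t)p+\ln(1+\sqrt t\gamma)$. The function $\ln(1+\gamma)-2s$ increases for $\gamma>1$ and exceeds $0.009$ at $\gamma=4$. Thus
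\[
\ln\frac{1+\gamma}{1+\sqrt t\gamma}-2s\ge0.008
\]
for $4\le\gamma\le10$. This also holds for $\gamma\ge10$, where the logarithm exceeds $2.3$. Since $t+\sqrt t\le s$ and the bracket in the claim is at most $2$, the claim follows.

Suppose $x\ge t$. Then $\nu\ge3/4$ and $\gamma x-t\ge\frac34t\gamma$, so $v\gtrsim\gamma$. Put
\[
x'=\frac{\gamma x-t}{\gamma-t},\quad p'=\frac{p+t}{1+t},\quad \gamma'=\frac{\gamma-t}{1+t}\ge3.95,\quad s'=\frac{\gamma'}{1+\gamma'},\quad z=\sqrt{x'p'} .
\]
We have $s'(x'-1)=s(x-1)$, $(t+s')(p'-1)=s(p-1)$, and $(1+t)(1+\gamma')=1+\gamma$. These identities give
\[
\ln(1+\gamma)+s(p+x-2)-\ell=s'(\sqrt{x'}-\sqrt{p'})^2+\psi(z),
\]
where $\psi(z)=2s'(z-1)-\ln(1-s'+s'z^2)$. Here $\psi(1)=0$, $\psi(0)=\ln(1+\gamma')-2s'>0.003$, and
\[
\psi'(z)=2s'(z-1)\,\frac{s'z-1+s'}{1-s'+s'z^2}.
\]
For $z\ge1/2$, the fraction is at least $(3s'-2)/((4-3s')z)\ge1/(5z)$. Integrating from $1$ gives $\psi(z)\gtrsim z-1-\ln z\ge(\sqrt z-1)^2$. On $[0,1/2]$, $\psi$ first increases and then decreases, so $\psi\ge\min\{\psi(0),\psi(1/2)\}\gtrsim1$. Since $\sqrt z$ lies between $\sqrt{x'}$ and $\sqrt{p'}$, we conclude that
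\[
s'(\sqrt{x'}-\sqrt{p'})^2+\psi(z)\gtrsim(\sqrt{x'}-1)^2+(\sqrt{p'}-1)^2 .
\]
The right side is at least $(\sqrt x-1)^2$, because $x$ lies between $x'$ and $1$. It is also $\gtrsim(\tilde s-s)^2$. Indeed, $\tilde s=\nu^{-1}\gamma'x'p'/(1+\gamma'x'p')$ lies in $[0,4/3]$, equals $s$ at $x'=p'=1$, and is Lipschitz on $[1/2,2]^2$ uniformly in $\gamma$.
\end{IEEEproof}

\begin{lemma}\label{lma:rate}
For $j=1,2$,
\begin{align*}
2\lambda_jI(X_j;V_j\mid X_{\bar\jmath},W)\le{}&d\lambda_j\ln(1+\gamma_j)-\lambda_js_j(d-\E|X_j|^2)\\
&+\alpha_j\big(\E\|L_jA\|^2-da_j\big)-\beta_j\Big(\sum_i|g_{j,i}|^2\E\|A_i\|^2-db_j\Big)\\
&-c\big(D^{(j)}+\E\dist_1^2(L_jA/\sqrt{a_j})\big)+C\big(\sqrt\eps\Lambda+\eps^2\Phi\big).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Take $j=1$, and drop this index from $a,b,\gamma,s$. Put $V=V_1/\sqrt{1+b}$, $g_i=g_{1,i}/\sqrt{1+b}$, and $B=L_1A/\sqrt{1+b}$.

\emph{Step 1: the total noise is nearly white Gaussian.} Split $N_1/\sqrt{1+b}=N'+N''+N'''$ into independent Gaussian parts of covariance $\kappa I$, where $\kappa=1/(3+3b)\ge1/4$. Given $(X,W)$, the vector $\Theta=\sum_ig_i\bar A_iZ_i+N'$ is Gaussian with covariance $\Sigma\succeq\kappa I$, and
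\[
\Sigma-(1-2\kappa)I=\sum_ig_i\big(\bar A_i\bar A_i^T-|w_i|^2I\big)g_i^* .
\]
Let $\Theta'=\sqrt{1-2\kappa}\,\Sigma^{-1/2}\Theta$. By (P1) and \eqref{eq:flat},
\[
\E|\Theta-\Theta'|^2=\E\|\Sigma^{1/2}-\sqrt{1-2\kappa}\,I\|^2\le\E\|\Sigma-(1-2\kappa)I\|^2\lesssim\eps^2\Phi .
\]
We can now write $V=\sum_ig_iF_i+Q+e$, where
\[
Q=\Theta'+N''+N''',\qquad e=\sum_ig_i(U_i-F_i-\bar A_iZ_i)+\Theta-\Theta' .
\]
The vector $Q$ is standard Gaussian and independent of $(X,W)$. Given $(X,W)$, the $K$ terms of the sum in $e$ are independent and centered. The $i$-th has mean square $|g_i|^2(\chi_i+\E\|G_i-\bar A_i\|^2)$. Hence
\begin{equation}\label{eq:e}
\E[e\mid X,W]=0,\qquad \E|e|^2\lesssim\eps\Lambda+\eps^2\Phi .
\end{equation}
Since $Q+e=\sum_ig_i(U_i-F_i)+N_1/\sqrt{1+b}$, computing its mean square gives
\begin{equation}\label{eq:Qe}
2\E\langle Q,e\rangle\ge\frac{\sum_i|g_{1,i}|^2\E\|A_i\|^2-db}{1+b}-\E|e|^2 .
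\end{equation}

\emph{Step 2: a correlated genie.} Given $W$, choose orthonormal bases at the input and the output in which $B$ is diagonal, with entries $\sigma_k\ge0$. The subscript $k$ refers to these bases. Put $x_k=\sigma_k^2/\gamma$ and $p_k=\E[X_{1,k}^2\mid W]$. Let $\nu_k,v_k,\hat v_k,\tilde s_k,\ell_k$ be the corresponding quantities of Lemma \ref{lma:scalar}. Call $k$ \emph{good} if $x_k\ge t$, and \emph{bad} otherwise.

For good $k$, the variable $N''_k/(\kappa\sigma_k)$ has variance at most $1/t$. Add fresh Gaussian noise to it to obtain $\zeta_k$ of variance $1/t$, and put $Q_k^\perp=Q_k-t\zeta_k/\sigma_k$. For bad $k$, let $\zeta_k\sim\cN(0,1/t)$ be fresh, and put $Q^\perp_k=Q_k$. Then $\zeta\sim\cN(0,I/t)$ is independent of $(X,W)$. Given $(X,W)$, we have $Q^\perp\sim\cN(0,\operatorname{diag}(\nu_k))$. Moreover, $(Q^\perp,e)$ is conditionally independent of $\zeta$, because $N_k''-t\zeta_k/\sigma_k$ is uncorrelated with $\zeta_k$ for good $k$.

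With $T=X_1+\zeta$,
\begin{equation}\label{eq:three}
I(X_1;V\mid X_2,W)\le I(X_1;T\mid X_2,W)+h(V\mid T,X_2,W)-h(V\mid T,X,W).
\end{equation}
By the definition of $D^{(1)}$, the first term satisfies
\begin{equation}\label{eq:first}
2I(X_1;T\mid X_2,W)\le2h(T)-2h(\zeta)=d\ln(1+t)+\frac{t(\E|X_1|^2-d)}{1+t}-2D^{(1)} .
\end{equation}

\emph{Step 3: the second term.} Let $q_i=|h_{1,i}|^2/t$. By \eqref{eq:H1},
\begin{equation}\label{eq:sub}
V-\sum_ig_iu_i^{q_i}(h_{1,i}T+h_{2,i}X_2)=Q-B\zeta+e+r,
\end{equation}
where $r=\sum_ig_i\big((A_i-G_i)h_{1,i}\zeta-r_i\big)$. This vector is a function of $(X,W,\zeta)$, with $\E[r\mid X,W]=0$. Since $A_i=\E[G_i\mid W]$, also $\E[r\zeta^T\mid W]=0$. From $\theta_1\le1$ and \eqref{eq:facts} we have $\sum_i|f_{1,i}|^2/\mu_i\lesssim1/\alpha_1\lesssim\gamma$. Cauchy--Schwarz therefore gives
\begin{equation}\label{eq:r}
\E|r|^2\le\frac1t\Big(\sum_i\frac{|f_{1,i}|^2}{\mu_i}\Big)\sum_i\mu_i(\omega_i+q_i\chi_i)\lesssim\gamma\sqrt\eps\,\Lambda .
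\end{equation}

To coordinate $k$ of \eqref{eq:sub}, add $\nu_k\sigma_kT_k/(1+t)$ if $k$ is good, and $\sigma_kT_k$ if $k$ is bad. The result is $\Xi_k+e_k+r_k$, where $e_k,r_k$ are the coordinates of $e,r$, and
\[
\Xi_k=\begin{cases}\nu_k\sigma_k(X_{1,k}-t\zeta_k)/(1+t)+Q_k^\perp,&k\text{ good},\\ \sigma_kX_{1,k}+Q_k^\perp,&k\text{ bad}.\end{cases}
\]
We have changed $V$ only by a function of $(T,X_2,W)$. Put $y_k=\E[Q_ke_k\mid W]=\E[Q_k^\perp e_k\mid W]$. The properties above give
\[
\E[\Xi_k^2\mid W]=\hat v_k,\qquad \E[\Xi_ke_k\mid W]=y_k,\qquad \E[\Xi_kr_k\mid W]=0 .
\]
Bound the entropy by the cross-entropy with $\cN(0,\operatorname{diag}(v_k))$. Since $v_k\gtrsim\gamma$,
\begin{equation}\label{eq:second}
2h(V\mid T,X_2,W)\le\E\sum_k\Big[\ln(2\pi v_k)+\frac{\hat v_k+2y_k}{v_k}\Big]+C\Big(\E|e|^2+\frac{\E|r|^2}\gamma\Big).
\end{equation}

\emph{Step 4: the third term.} We have $h(V\mid T,X,W)=h(Q^\perp+e\mid X,W)$. Both $Q^\perp+e$ and $Q^\perp$ contain the summand $N'''$, which is independent of everything else. By joint convexity of relative entropy, the average divergence of the conditional law of $Q^\perp+e$ from that of $Q^\perp$ is at most $\E|e|^2/(2\kappa)\le2\E|e|^2$. Entropy equals cross-entropy minus divergence, so
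\begin{equation}\label{eq:third}
2h(V\mid T,X,W)\ge\E\sum_k\Big[\ln(2\pi\nu_k)+1+\frac{2y_k}{\nu_k}\Big]-4\E|e|^2 .
\end{equation}

\emph{Step 5: summation.} Insert \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:third} in \eqref{eq:three}:
\[
2I(X_1;V\mid X_2,W)\le\E\sum_k(\ell_k-2\tilde s_ky_k)-2D^{(1)}+C\Big(\E|e|^2+\frac{\E|r|^2}\gamma\Big).
\]
With the constant $c$ of Lemma \ref{lma:scalar}, we have $-2\tilde s_ky_k\le-2sy_k+c(\tilde s_k-s)^2+y_k^2/c$. Also $\E\sum_ky_k^2\le\E|e|^2$. That lemma therefore bounds $\E\sum_k(\ell_k-2\tilde s_ky_k)$ by
\[
d\ln(1+\gamma)+s(\E|X_1|^2-d)+s\Big(\frac{\E\|L_1A\|^2}a-d\Big)-2s\E\langle Q,e\rangle-c\,\E\dist_1^2\Big(\frac{L_1A}{\sqrt a}\Big)+C\E|e|^2 .
\]
Apply \eqref{eq:e}, \eqref{eq:Qe}, and \eqref{eq:r}, and multiply by $\lambda_1$. Since $\lambda_1s/a=\alpha_1$ and $\lambda_1s/(1+b)=\beta_1$, the lemma follows.
\end{IEEEproof}

\underline{Proof of Proposition \ref{pp:main}}:
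\begin{IEEEproof}
Let $I_j=I(X_j;V_j\mid X_{\bar\jmath})$. Then $I_j\le I(X;W)+I(X_j;V_j\mid X_{\bar\jmath},W)$. Sum Lemma \ref{lma:rate} over $j$. By \eqref{eq:Gamma} and the first identity in \eqref{eq:facts}, the terms on its second line add up to
\[
\sum_i\mu_i(1+\eta_i)\big(\E\|A_i\|^2-d|w_i|^2\big)-\E\cP(A).
\]
Bound this by Lemma \ref{lma:power} and \eqref{eq:priced}, and bound $I(X;W)$ by Lemma \ref{lma:pin}. We obtain
\[
2\sum_j\lambda_jI_j\le2dR(\bw)-\sum_j(\lambda_js_j-\eps)(d-\E|X_j|^2)-c\Lambda-\frac\Delta2+C\big(\sqrt\eps\Lambda+\eps\sqrt{\Phi\Lambda}+\eps^2\Phi\big).
\]
For small $\eps_1$, the sum over $j$ is non-negative and $C\sqrt\eps\le c/4$. Also $C\eps\sqrt{\Phi\Lambda}\le c\Lambda/4+C^2\eps^2\Phi/c$. With new constants,
\begin{equation}\label{eq:final}
\sum_j\lambda_jI_j\le dR(\bw)-c(\Lambda+\Delta)+C\eps^2\Phi .
\end{equation}
Fano's inequality gives $dR_j\le I_j+o(d)$ for codes with vanishing error probability. Part 1) follows from $\Phi\lesssim d$.

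If the support is $\delta$-rigid, then $\Phi\lesssim\Lambda/\delta$. When $\delta/\eps^2$ exceeds a suitable constant, the last term of \eqref{eq:final} is at most $c\Lambda/2$. This proves part 2).

For a sequence of codes as in part 3), we further get $\Lambda+\Delta=o(d)$. Hence $I(X;W)$ and $\Phi$ are $o(d)$, and so is
\[
\sum_i\mu_i\E|U_i-\bar A_iY_i|^2=\Delta+\chi+\sum_i\mu_i\E\|G_i-\bar A_i\|^2 .
\]
\end{IEEEproof}

\subsection{Proof of Proposition \ref{pp:gap}}\label{app:gap}
\begin{IEEEproof}
Define vectors $\mathbf y,\phi_j,\phi_j'\in\mathbb{C}^K$ by
\[
y_i=\sqrt{\Gamma_i}\,w_i,\qquad \phi_{j,i}=\sqrt{\alpha_j/\Gamma_i}\,f_{j,i}^*,\qquad \phi'_{j,i}=\sqrt{\alpha_j/\Gamma_i}\,f_{j,i}'^* .
\]
Then $|\phi_j|^2=|\phi_j'|^2=\theta_j$. Multiply each $\phi_j$ by a unit scalar so that $z_j:=\phi_j^H\mathbf y=\sqrt{\alpha_ja_j}>0$. Condition (P2) reads $\mathbf y=z_1\phi_1+z_2\phi_2$. Taking inner products with the $\phi_j$ shows that $\phi_1^H\phi_2$ is real. Write it as $\rho_s\vartheta$, where $\vartheta=\sqrt{\theta_1\theta_2}$ and $\rho_s=\pm\rho$. Then
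\begin{equation}\label{eq:eig}
1-\theta_1=\rho_s\vartheta z_2/z_1,\qquad 1-\theta_2=\rho_s\vartheta z_1/z_2 .
\end{equation}

\emph{Step 1: $\rho_s=\rho\ge\rho'$.} Suppose instead that $\tilde\rho>\rho_s$ for some $\tilde\rho\in\{\rho,\rho'\}$. Then $\rho_s<1$, and $\rho_s>-1$ because both $z_j$ are positive. In the real plane spanned by $\phi_1$ and $\phi_2$, the vector $\mathbf y$ lies strictly between them. Its angles to them are acute and sum to $\arccos\rho_s$.

After a change of phases, the pair of vectors with correlation $\tilde\rho$ spans a real plane or line, and encloses the smaller angle $\arccos\tilde\rho$. Some vector of length $|\mathbf y|$ then makes a strictly smaller angle with each member of that pair. This gives a plain or conjugating beamformer $\bv$ with $\sum_i\Gamma_i|v_i|^2=\sum_i\Gamma_i|w_i|^2$, whose two numerators in \eqref{eq:Omega} exceed $a_1$ and $a_2$.

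The function $x\mapsto\lambda_j\ln(1+a_j/x)$ is convex, with slope $-\beta_j$ at $\Omega_j(\bw)$. So $\bv$, scaled to full power, has a weighted sum rate $\tilde R$ with
\[
2\tilde R>\sum_j\lambda_j\ln\Big(1+\frac{a_j}{\Omega_j(\bv)}\Big)\ge2R(\bw)-\sum_j\beta_j\big(\Omega_j(\bv)-\Omega_j(\bw)\big)=2R(\bw).
\]
This contradicts the choice of $\bw$.

\emph{Step 2: the spectral gap.} Consider the forms
\[
q(\bv)=\sum_i\Gamma_i|v_i|^2-\sum_j\alpha_j|\bff_j^T\bv|^2,\qquad q'(\bv)=\sum_i\Gamma_i|v_i|^2-\sum_j\alpha_j|\bff_j'^T\bv|^2 .
\]
Relative to $\sum_i\Gamma_i|v_i|^2$, their eigenvalues other than $1$ are eigenvalues of the identity minus the Gram matrix of $(\phi_1,\phi_2)$ or $(\phi'_1,\phi'_2)$. By \eqref{eq:eig}, this matrix is unitarily equivalent to
\[
\vartheta\begin{pmatrix}\rho z_2/z_1&-\tilde\rho\\-\tilde\rho&\rho z_1/z_2\end{pmatrix},
\]
with $\tilde\rho=\rho$ for $q$ and $\tilde\rho=\rho'$ for $q'$. Both matrices are positive semi-definite, so $q,q'\ge0$.

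Suppose $\rho>\rho'$. By \eqref{eq:facts}, $\vartheta\gtrsim1$ and $1\lesssim z_j\le1$. The first matrix has a simple eigenvalue $0$, which corresponds to $\bw$, and its other eigenvalue is at least $2\rho\vartheta$. The smallest eigenvalue of the second matrix is at least its determinant divided by its trace, which is $\gtrsim\rho-\rho'$. Thus, with $\delta_0=c(\rho-\rho')$,
\begin{equation}\label{eq:gap}
q(\bv)\ge\delta_0\min_{z\in\mathbb{C}}\sum_i\Gamma_i|v_i-zw_i|^2,\qquad q'(\bv)\ge\delta_0\sum_i\Gamma_i|v_i|^2 .
\end{equation}

\emph{Step 3: matrices.} Every real-linear map of $\mathbb{C}^n$ has the form $A_ix=A_i^+x+A_i^-x^*$ with complex $n\times n$ matrices $A_i^\pm$. Its squared Frobenius norm as a real matrix is $2\|A_i^+\|^2+2\|A_i^-\|^2$. The two parts of $L_jA$ are $\sum_if_{j,i}A_i^+$ and $\sum_if'_{j,i}A_i^-$. Therefore
\[
\cP(A)=2\sum_{k,l}\Big[q\big((A^+_{i,kl})_i\big)+q'\big((A^-_{i,kl})_i\big)\Big]\ge0,
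\]
which is (P3).

If $\rho>\rho'$, apply \eqref{eq:gap} entry by entry. It gives a complex-linear map $M$ such that $A_i=w_iM+E_i$, with $\|E\|_\Gamma^2\le\cP(A)/\delta_0$. Now $L_1A=(\bff_1^T\bw)M+L_1E$, and (P3) gives $\|L_1E\|^2/a_1\le\|E\|_\Gamma^2/(\alpha_1a_1)\lesssim\|E\|_\Gamma^2$. Hence $\dist_1^2(M)\lesssim\cS(A)/\delta_0$. Finally, by \eqref{eq:facts},
\[
\sum_i\Gamma_i\dist^2_{|w_i|}(A_i)\le2\dist_1^2(M)+2\|E\|_\Gamma^2\lesssim\cS(A)/\delta_0 .
\]
\end{IEEEproof}

\end{document}
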